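# The Heavy Quark Potential of a Moving Flux Tube to Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use effective string theory to calculate the long distance velocity dependent heavy quark potential through order $R^{-4}$, in any dimension. Earlier calculations stopped at one loop, which is order $R^{-1}$. The new terms come from two loop fluctuations of the flux tube and from its leading boundary coupling. Besides the constants of the static potential, the result contains a single length $R_0$, already needed at one loop. A further unknown constant enters at order $R^{-5}$. We also obtain the first correction to the magnetic spin-orbit potential, and show that this potential fixes the coefficient of the $R^{-5}$ spin-spin interaction.

## 1. Introduction

In this paper we calculate the Wilson loop $W(\Gamma)$ of a slowly moving quark and antiquark at large separation $R$. Baker [1] evaluated it in the classical approximation to a dual superconductor. He found a flux tube with moment of inertia proportional to $R^3$ and an exponentially damped spin-spin force. He also proposed that fluctuations of the tube be described by an anomaly free string theory. We carry out that calculation to two loops.

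The leading term of the velocity dependent potential is well known [2–4]. At one loop, a curved contour has a logarithmic divergence [5], which Baker and Steinke [6] absorbed into a geodesic curvature coupling for rotating quarks. Hwang [7] studied the potentials at next-to-leading order. Two loop results exist for static quarks [8] and for polygonal loops [9], but to our knowledge not for the velocity dependent potential, which has now been computed in the continuum limit of lattice gauge theory [10]. We begin by reducing the problem to two functions of $R$.

## 2. The Velocity Dependent Potential in QCD

Let the quarks follow trajectories $\vec z_1(t),\vec z_2(t)$ in Euclidean time, with velocities $\vec v_i$ and accelerations $\vec a_i$. Define

$$\vec R=\vec z_1-\vec z_2,\qquad \vec v=\vec v_1-\vec v_2,\qquad \vec u=\tfrac12(\vec v_1+\vec v_2),\qquad \alpha=\hat R\cdot(\vec a_1-\vec a_2).$$

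Each time derivative counts as one power of $v$. The labels $\parallel$ and $\perp$ refer to $\hat R$. To second order, $-\log W=\int dt\,L$ with

$$L=V_0+\tfrac12V_0u^2-\tfrac12RV_0'u_\parallel^2+\tfrac12\mu_\parallel v_\parallel^2+\tfrac12\mu_\perp v_\perp^2 .\tag{1}$$

Here $V_0$ is the static potential, and Poincaré invariance fixes the terms in $u$ [2]. The real time potential is (1) with the velocity terms reversed in sign. The moment of inertia of the tube is $\mu_\perp R^2$. Accelerations have been removed by dropping the total derivative $d(g\dot R)/dt$, which gives

$$g(R)\,\alpha\;\simeq\;-g'v_\parallel^2-g\,v_\perp^2/R .\tag{2}$$

In the notation of Refs. [4, 10],

$$\begin{aligned}
V^{(2,0)}_{p^2}&=-\tfrac18(V_0-RV_0')-\tfrac12\mu_\parallel, & V^{(2,0)}_{p^2}+V^{(2,0)}_{L^2}&=-\tfrac18V_0-\tfrac12\mu_\perp,\\
V^{(1,1)}_{p^2}&=\tfrac14(V_0-RV_0')-\mu_\parallel, & V^{(1,1)}_{p^2}+V^{(1,1)}_{L^2}&=\tfrac14V_0-\mu_\perp .
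\end{aligned}\tag{3}$$

It remains to calculate $\mu_\parallel$ and $\mu_\perp$.

## 3. The String Description of Long Distance Yang-Mills Theory

We make the effective string hypothesis: the tube does not break, it respects $C$, $P$ and $T$, and its only massless modes are its $N=D-2$ transverse displacements. Throughout we write

$$Q=\frac{\pi}{12\sigma},$$

where $\sigma$ is the string tension.

In the covariant formulation [11], $W$ is an integral over maps $X^\mu(\tau,s)$ of a flat strip $0\le s\le\pi$ whose edges lie on the two world lines. One also integrates over the length of the strip and the usual ghosts. The action is $S_0+S_{PS}+S_a+S_b+\frac C2\oint dl$, where $l$ is arc length and

$$S_0=\frac\sigma2\int d\tau ds\,(\partial X)^2,\qquad S_{PS}=\frac{24-N}{24\pi}\int d\tau ds\,(\partial\varphi)^2,\qquad e^{2\varphi}=\tfrac12(\partial X)^2,\tag{4}$$

$$S_a=\frac1{2\pi}\oint d\tau\Big(\varphi+\log\frac{\pi\tau_0}{R_0}-1\Big)\,a\cdot\partial_nX,\qquad S_b=\sigma b_2\oint dl\,\Big(\frac{dn}{dl}\Big)^2 .\tag{5}$$

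Here $a^\mu$ is the proper acceleration, $\partial_n$ is the outward derivative, and $n^\mu$ is the outward unit vector tangent to the sheet and normal to its edge. We regulate by separating points by $\tau_0$ in $\tau$, and discard power divergences.

The Polchinski-Strominger term $S_{PS}$ cancels the bulk conformal anomaly. The term $S_a$ cancels a boundary divergence proportional to $a\cdot\partial_nX$, known for D-particles [12] and rederived in Section 4. Weyl invariance requires $\log\tau_0$ to be accompanied by $\varphi$, since $e^\varphi\tau_0$ is the proper separation. This is the dressing prescription of Ref. [13]. The coupling $b_2$ is the one that appears in the static potential [8].

To see that this action suffices, give a local term the weight $\Delta$ if it has $\Delta$ derivatives besides the one on each $X$. Terms that vanish by the equations of motion or the constraints can be removed by field redefinitions. The remaining invariants of weight one and two are the following.

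- On the boundary, weight one allows only the geodesic curvature $k_g=-a\cdot n$. Its coefficient is set by $R_0$.
- On the boundary, weight two allows $(dn/dl)^2$, $a^2$ and $(a\cdot n)^2$. The last two are $O(v^4)$.
- In the bulk, weights are even. Weight two allows only the Gaussian curvature, which reduces to $k_g$ by the Gauss-Bonnet theorem.

Relative to the classical term $\sigma Rv^2$, a bulk vertex costs $R^{-\Delta}$, a boundary vertex $R^{-\Delta-1}$, and a loop $R^{-2}$. We work through relative order $R^{-5}$.

The classical sheet $X_c$ is harmonic. Every higher derivative of it can therefore be written as $\tau$ derivatives of the slowly varying vectors $\partial_\tau X_c$ and $\partial_sX_c$. It follows that *a term of weight $\Delta$ is $O(v^\Delta)$ on the classical sheet.* Terms with $\Delta\ge3$ thus need at least one loop to contribute to (1), and they begin at relative order $R^{-6}$. This applies also to any two loop counterterm that the regulator may require, invariant or not, so we need not construct those counterterms.

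Finally, the first variations of $S_{PS}$, $S_a$ and $S_b$ are each $O(v^2)$, so tree graphs with two of these vertices are $O(v^4)$. We need $S_0$ to two loops and the average of each other term to one loop.

## 4. The Free String with Moving Ends

Write $X^0=t(\tau)+\chi(\tau,s)$, where $\chi$ has zero average over $s$ and edge values $\chi_1,\chi_2$. For given $X^0$, the field $\vec X$ is Gaussian with edge values

$$\vec x_i=\vec z_i(t)+\vec v_i\chi_i+\tfrac12\vec a_i\chi_i^2+\dots$$

Integrating it out gives the action of the harmonic extension,

$$\frac\sigma2\int\frac{dk}{2\pi}\,\mathcal N_{ij}(k)\,\vec x_i(-k)\cdot\vec x_j(k),\qquad \mathcal N_{11}=\mathcal N_{22}=k\coth\pi k,\quad \mathcal N_{12}=-\frac{k}{\sinh\pi k}.\tag{6}$$

The determinants, ghosts included, give $-N/24$ per unit $\tau$.

The edge values of $X^0$ have the propagator $G=(\sigma\mathcal N)^{-1}$. Each entry contains a part $G_0=1/\pi\sigma k^2$ due to $t(\tau)$. The $\chi_i$ therefore have the propagator $G-G_0$, with

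$$(G_{11}-G_0)_{k=0}=\frac{\pi}{3\sigma},\qquad (G_{12}-G_0)_{k=0}=-\frac{\pi}{6\sigma},\qquad \langle\chi_i^2\rangle=\frac1{\pi\sigma}\log\frac1{\tau_0}.\tag{7}$$

The part $\mathcal N(0)$ of (6) is $\frac{\sigma}{2\pi}\int d\tau\,|\vec x_1-\vec x_2|^2$. To lowest order, $t(\tau)$ then has the Lagrangian

$$\frac{\pi\sigma}2(\partial_\tau t)^2+\frac{E^2}{2\pi\sigma},\qquad E=\sigma\sqrt{R^2-NQ}.\tag{8}$$

The function $E$ is the Alvarez-Arvis potential [14]. The integral over the length of the strip imposes $\partial_t^2\Psi=E^2\Psi$ on the amplitude. Setting $\Psi=w^{-1/2}e^{-\int w\,dt}$ gives $w=E+\ddot E/4E^2-3\dot E^2/8E^3$. Up to total derivatives,

$$L_1=E+\frac{E'^2}{8E^3}\,v_\parallel^2 .\tag{9}$$

The remaining terms contribute at $O(v^2)$ and can be averaged in the static state. In that state $\langle\partial_\tau t\rangle=E/\pi\sigma$, so an action per unit $\tau$ enters $L$ multiplied by $\pi\sigma/E$. There are four such terms.

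First, $\mathcal N-\mathcal N(0)$ begins with $\pi k^2/3$ on the diagonal and $\pi k^2/6$ off it. The mean motion of $t$ gives

$$L_2=\frac E6\,(v_1^2+v_2^2+\vec v_1\cdot\vec v_2)=\frac E2u^2+\frac E{24}v^2 .\tag{10}$$

Second, $\mathcal N(0)$ contains the linear term $(\sigma R/\pi)(v_{1\parallel}\chi_1-v_{2\parallel}\chi_2)$. At second order, using (7) and $E'=\sigma^2R/E$, it gives

$$L_3=-\frac{RE'}2u_\parallel^2-\frac{RE'}{24}v_\parallel^2 .\tag{11}$$

Equations (10) and (11) reproduce the $u$ dependence required by (1).

Third, the terms quadratic in both velocities and fluctuations give, per unit $\tau$,

$$\frac\sigma2\sum_{ij}\vec v_i\cdot\vec v_j\int\frac{dk}{2\pi}\big[\mathcal N_{ij}G_{ij}-\mathcal N_{ij}(0)G_0\big]=\frac{v^2}2\int\frac{dk}{2\pi}\Big[\frac1{\sinh^2\pi k}-\frac1{\pi^2k^2}\Big]=-\frac{v^2}{2\pi^2}.$$

We have dropped the linear divergence in $\coth^2=1+\sinh^{-2}$. The same shift of the zero point energy occurs for uniformly moving D-branes [15]. Hence

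$$L_4=-\frac{\sigma v^2}{2\pi E}.\tag{12}$$

Fourth, the terms $\frac12\vec a_i\chi_i^2$ give $(R\alpha/2\pi^2)\log(1/\tau_0)$ per unit $\tau$. Since $\sum_i a\cdot\partial_nX=R\alpha/\pi$, this divergence is cancelled by $S_a$.

The finite part of $S_a$ requires the static average of $\varphi\,\partial_nX$. Let $Y$ be the fluctuation of $X$. Each spatial component has $\langle(\partial Y)^2\rangle=h(s)$, and $Y^0$ has $-h(s)$, where

$$h(s)=\frac1{\pi\sigma}\sum_{j\ge1}j\,e^{-j\tau_0}\cos2js,\qquad \int_0^\pi h\,ds=0,\qquad h(0)=h(\pi)=-\frac Q{\pi^2}.\tag{13}$$

The linear fluctuation of $\varphi$ is $\varphi_1=(\pi/2R)(\partial_\tau Y^0+\partial_sY^\parallel)$. The correlators of its two terms cancel at separated points. Using $\langle(\partial X)^2\rangle=(2R^2-NQ)/\pi^2+Nh$, we obtain

$$\langle\varphi\rangle=\log\frac R\pi+\psi,\qquad \psi=\frac{N}{4R^2}\big(\pi^2h-Q\big).\tag{14}$$

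On an edge $\psi=-NQ/2R^2$ and $\langle\varphi_1\partial_sY^\parallel\rangle=(R/\pi)(-Q/2R^2)$. Therefore

$$L_5=\frac{E'\alpha}{2\pi\sigma}\Big[\lambda-1-\frac{(N+1)Q}{2R^2}\Big],\qquad \lambda\equiv\log\frac R{R_0}.\tag{15}$$

We add (9)–(12) and (15), apply (2), and expand with $E'/\sigma=1+NQ/2R^2+\dots$ and $1/4\sigma=3Q/\pi$. The contribution of $S_0+S_a$ is

$$\begin{aligned}
\mu_\parallel^{(0)}&=\frac{E-RE'}{12}-\frac{E''\lambda}{\pi\sigma}-\frac2{\pi R}-\frac{(3N-2)Q}{\pi R^3},\\
\mu_\perp^{(0)}&=\frac E{12}-\frac{E'\lambda}{\pi\sigma R}+\frac{(N+1)Q}{2\pi R^3}.
\end{aligned}\tag{16}$$

## 5. The Contribution of the Conformal Anomaly

Let $P$ be the value of $\int d\tau ds\,\langle(\partial\varphi)^2\rangle$ per unit $t$, so that $L_{PS}=(24-N)P/24\pi$. It consists of a mean field part and the variance of $\partial\varphi_1$.

On the classical sheet, $\partial_n\varphi_c=(R/\pi)k_g$, and the two geodesic curvatures add to $-\alpha$. Both $\partial_s^2\varphi_c$ and the Gaussian curvature $\mathcal K$ have weight two. They are therefore $O(v^2)$, and independent of $s$ at that order. Since $\partial_\tau\varphi_c=O(v)$ and $\partial_s\varphi_c=O(v^2)$, the static correction (14) is all that the mean field part requires. Using (13),

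$$P_1=\frac E\sigma\Big[\partial_t\Big(\log R-\frac{NQ}{4R^2}\Big)\Big]^2+\frac{2\pi}R\int ds\,\partial_s\varphi_c\,\partial_s\psi=\frac{v_\parallel^2}R\Big(1+\frac{NQ}{2R^2}\Big)+\frac{NQ}{2R^2}\,\alpha .\tag{17}$$

For the variance, split the fluctuation into two parts. One is a reparametrization $\eta^a$, tangent to the edges. The other is a displacement $\xi^i$ along the unit normals $e_i$, vanishing on the edges. In an orthonormal frame the induced metric changes by $\nabla_a\eta_b+\nabla_b\eta_a-2K_{ab}\cdot\xi$, where the extrinsic curvature $K_{ab}$ is traceless. Hence $\varphi_1=\frac12\theta$, with $\theta=\nabla\cdot\eta$.

Expressing the trace of the metric through its determinant gives, to quadratic order,

$$S_0=\sigma\,\mathrm{Area}+\frac\sigma2\int dA\,(\gamma_1^2+\gamma_2^2),\tag{18}$$

$$\gamma_1=\nabla_1\eta_1-\nabla_2\eta_2-2K_{11}\cdot\xi,\qquad \gamma_2=\nabla_1\eta_2+\nabla_2\eta_1-2K_{12}\cdot\xi .$$

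The area depends only on $\xi$. Put $\eta=\eta_\xi+\hat\eta$, where $\eta_\xi$ solves $\gamma_1=\gamma_2=0$. Then $\xi$ and $\hat\eta$ are independent Gaussian fields, and their contributions add.

After integration by parts, the action of $\hat\eta$ is

$$\frac\sigma2\int dA\,\big[\theta^2+(\nabla\times\hat\eta)^2\big]-\sigma\int dA\,\mathcal K\hat\eta^2-\sigma\oint dl\,k_g\hat\eta^2 .\tag{19}$$

Without the last two terms, $\theta$ is white noise and contributes nothing at separated points. In that case $\langle\theta(x)\hat\eta_a(y)\rangle=-\nabla_a^yG_N(x,y)/\sigma$, where $G_N$ is the Neumann Green function.

The last two terms are $O(v^2)$, so we insert them once on the static strip. This expansion fails for frequencies $k\lesssim v$, but those affect $P$ only at order $v^3$. Using $\int_x\nabla G_N(x,y)\cdot\nabla G_N(x,y')=G_N(y,y')$, we find

$$\frac14\int dA\,\langle(\nabla\theta)^2\rangle=\frac1{2\sigma}\Big(\int dA\,\mathcal K+\oint dl\,k_g\Big)\,\nabla_y\cdot\nabla_{y'}G_N\big|_{y'\to y}.$$

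The coincidence limit is $-\sigma\pi^2h/R^2$. By (13) the bulk integral vanishes, and the edges give

$$P_2=-\frac{Q}{2R^2}\,\alpha .\tag{20}$$

For $\eta_\xi$, use physical coordinates $t,z$. At first order in $v$ the only component of $K_{ab}$ is $K_{tz}=\omega\equiv v_\perp/R$. It couples to the component of $\xi$ in the plane of motion. The equations $\gamma_1=\gamma_2=0$ imply $\nabla^2\varphi_1=2\omega\,\partial_t\partial_z\xi$, with Neumann conditions. Expanding $\xi$ in $\sin pz$, with $p=j\pi/R$,

$$P_3=\frac{4\omega^2}\sigma\sum_p\int\frac{dk}{2\pi}\frac{k^2p^2}{(k^2+p^2)^2}=\frac{\omega^2}\sigma\sum_pp=-\frac{Q\,v_\perp^2}{R^3}.\tag{21}$$

Equation (2) gives $\alpha/R^2\simeq(2v_\parallel^2-v_\perp^2)/R^3$. The sum of (17), (20) and (21) then yields

$$\mu^{PS}_\parallel=\frac{24-N}{12\pi}\Big[\frac1R+\frac{(3N-2)Q}{2R^3}\Big],\qquad \mu^{PS}_\perp=-\frac{(24-N)(N+1)Q}{24\pi R^3}.\tag{22}$$

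## 6. The Contribution of the Boundary Coupling

The term $S_b$ depends only on $\xi$. Let $\nu$ be the classical value of $n$, and let $\zeta$ be the outward slope of $\xi$ at the edge. Along the edge the frame turns as $\dot\nu=\omega^ie_i$ and $\dot e_i=-\omega^i\nu$. To second order in $\zeta$,

$$n=(1-\tfrac12\zeta^2)\nu+\zeta,\qquad \dot n=\dot\zeta+(1-\tfrac12\zeta^2)\,\omega-(\zeta\cdot\dot\zeta+\omega\cdot\zeta)\,\nu ,\tag{23}$$

where dots on $n$, $\nu$, $e_i$ and the components $\zeta^i$ denote $d/dl$. Hence

$$\dot n^2=\omega^2+2\omega\cdot\dot\zeta+\dot\zeta^2-\omega^2\zeta^2+(\omega\cdot\zeta)^2 .\tag{24}$$

The linear term averages to $O(v^3)$. By (13), $\langle\zeta^i\zeta^j\rangle=-\delta^{ij}Q/R^2$, so the last two terms give $(N-1)\omega^2Q/R^2$.

We need $\langle\dot\zeta^2\rangle$ to $O(v^2)$. The second variation of the area is $\frac12\int[(\nabla\xi)^2-(K_{ab}\cdot\xi)^2]$, so the in-plane component has $m^2=-2\omega^2$. For one field on the static strip,

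$$\langle\dot\zeta^2\rangle=-\frac1{\sigma R}\sum_pp^2\sqrt{p^2+m^2}.$$

The mass therefore adds $-\omega^2Q/R^2$.

What remains is the effect of the geometry on $N$ massless fields. The map $F=e^{\tau+is}$ takes the strip to a half plane. For two points $l\pm\delta/2$ of an edge,

$$\pi\sigma\langle\zeta\zeta\rangle=\frac{\dot F_+\dot F_-}{(F_+-F_-)^2}=\frac1{\delta^2}+\frac{\Sigma}6+\delta^2\Big(\frac{\Sigma^2}{60}+\frac{\ddot\Sigma}{240}\Big)+\dots$$

Here $\Sigma=-\frac12e^{-2\varphi}\,[1+2\partial_\tau^2\varphi-(\partial_\tau\varphi)^2]$ is the Schwarzian derivative of $F$ with respect to $l$. Integrating by parts, each field gives

$$\int dl\,\langle\dot\zeta^2\rangle=-\frac1{30\pi\sigma}\int dl\,\Sigma^2=-\frac1{120\pi\sigma}\int dt\,\frac{(d\tau/dt)^4}{(dl/dt)^3}\Big(1+\frac{10\dot R^2}{\pi^2}\Big).\tag{25}$$

By (1), it suffices to evaluate this for two motions with $u=0$. For both, $dl/dt=1+v^2/8$. Set $y=s-\pi/2$.

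For radial motion the sheet is flat, and $t+iz=f(\tau+iy)$ with $f$ real. On the edges, $t=f-\pi^2f''/8$ and $R=\pi f'-\pi^3f'''/24$. With $\phi=\log f'$,

$$\varphi=\phi-\tfrac12y^2\phi'',\qquad \frac{d\tau}{dt}=\frac\pi R\Big(1+\frac{\dot R^2+R\ddot R}{12}\Big).\tag{26}$$

For circular motion the metric is $(1+\omega^2z^2)dt^2+dz^2$, and

$$\varphi=\text{const}+\frac{v^2y^2}{2\pi^2},\qquad \frac{d\tau}{dt}=\frac\pi R\Big(1+\frac{v^2}{24}\Big).\tag{27}$$

Inserting these in (25), and using $\ddot R/R^3\simeq3\dot R^2/R^4$, multiplies the static value by

$$1+\Big(\frac{23}{24}+\frac{10}{\pi^2}\Big)v_\parallel^2-\frac5{24}v_\perp^2 .$$

Summed over fields and edges, the static value is the known term $V_b=-N\pi^3b_2/60R^4$ [8]. Adding the other terms of (24),

$$\mu^b_\parallel=\Big(\frac{23}{12}+\frac{20}{\pi^2}\Big)V_b,\qquad \mu^b_\perp=\frac{4\sigma b_2}{R^2}+\frac{\pi(N-2)b_2}{3R^4}-\frac5{12}V_b .\tag{28}$$

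## 7. The Potential Through Order $R^{-4}$

The static potential is $V_0=E+C+V_b$. The perimeter term adds $C/4$ to each inertia. Combining (16), (22) and (28) gives the main result:

$$\boxed{\begin{aligned}
\mu_\parallel&=\frac C4+\frac{E-RE'}{12}-\frac N{12\pi R}-\frac{E''}{\pi\sigma}\log\frac R{R_0}-\frac{N(3N-2)}{288\,\sigma R^3}+\mu_\parallel^b,\\
\mu_\perp&=\frac C4+\frac E{12}-\frac{E'}{\pi\sigma R}\log\frac R{R_0}+\frac{(N+1)(N-12)}{288\,\sigma R^3}+\mu_\perp^b .
\end{aligned}}\tag{29}$$

The errors are of order $R^{-5}$, up to logarithms. In four dimensions,

$$\mu_\parallel=\frac C4-\Big(\frac1{6\pi}+\frac\pi{72}\Big)\frac1R+\Big(\frac\lambda6-\frac1{36}-\frac{\pi^2}{864}\Big)\frac1{\sigma R^3}-\Big(\frac{2\pi}3+\frac{23\pi^3}{360}\Big)\frac{b_2}{R^4},\tag{30}$$

$$\mu_\perp=\frac{\sigma R}{12}+\frac C4-\Big(\frac\lambda\pi+\frac\pi{144}\Big)\frac1R+\frac{4\sigma b_2}{R^2}-\Big(\frac\lambda{12}+\frac5{48}+\frac{\pi^2}{3456}\Big)\frac1{\sigma R^3}+\frac{\pi^3b_2}{72R^4}.\tag{31}$$

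The leading term corresponds to the known string value $A=\sigma/6$ of the constant estimated as $0.21\sigma$ in Ref. [1]. The terms of order $R^{-2}$, $R^{-3}$ and $R^{-4}$ are new. They have no adjustable parameter once $V_0$ and the $1/R$ term of $\mu_\perp$ are given.

This ceases to be true at the next order. The boundary term $k_g\dot n^2$ vanishes for static quarks, but adds a multiple of $\alpha/R^4$ to $L$. By (2), its unknown coefficient enters both inertias at order $R^{-5}$.

We give three checks of (29), none of which was used in the derivation.

First, in two dimensions the string has no transverse modes, so all fluctuation terms in $\mu_\parallel$ must vanish at $N=0$. They do, through a cancellation between (16) and (22) at both one and two loops.

The other two checks use the static gauge, with no Polchinski-Strominger term. On a flat sheet, the two loop term is the average of the quartic Nambu-Goto vertex. With $\Pi_{ab}=\langle\partial_a\xi\,\partial_b\xi\rangle$ for one field, it is

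$$\sigma\int dA\,\Big[N^2\Big(\tfrac18(\mathrm{tr}\,\Pi)^2-\tfrac14\mathrm{tr}\,\Pi^2\Big)-\tfrac N4(\mathrm{tr}\,\Pi)^2\Big].\tag{32}$$

Second, the $N^2$ term is the square of the Casimir stress, and it has the same form for circular motion. With $w=\tau+is$ it equals

$$-\frac1{2\sigma}\Big(\frac N{24\pi}\Big)^2\int d\tau ds\,e^{-2\varphi}\,\big|1+4\partial_w^2\varphi-4(\partial_w\varphi)^2\big|^2 .$$

Inserting (26) and (27) gives

$$\mu_\parallel\supset-\frac{N^2}{\sigma R^3}\Big(\frac1{96}+\frac{\pi^2}{3456}\Big),\qquad \mu_\perp\supset\frac{N^2}{\sigma R^3}\Big(\frac1{288}-\frac{\pi^2}{13824}\Big),$$

in agreement with (29).

Third, the term of (32) linear in $N$ tests whether the same $R_0$ appears in both inertias. We use dimensional regularization, which preserves Lorentz invariance [16]. Set $d=2+\varepsilon$ and $\beta=\Gamma(d/2)/(4\pi)^{d/2}$, and include a bare term $c\oint k_g\,dl$. For circular motion, this term and the mass $m^2=-2\omega^2$ give at one loop

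$$L=\omega^2R\Big[c+\frac{2\beta}\varepsilon-\frac1{2\pi}\log\frac R{2\pi}\Big].$$

Matching to (29) fixes the $N$ independent part of $c$ to be $-2\beta/\varepsilon+\frac1{2\pi}\log(R_0/2\pi)$.

For radial motion, at a small distance $x$ from an edge, the measure is $(1-k_gx)\,dx\,dl$ and

$$\mathrm{tr}\,\Pi=-\frac\beta{\sigma x^d}\Big[d-1+\Big(1-\frac\varepsilon2\Big)k_gx\Big]+\langle\zeta^2\rangle(1+2k_gx)+\dots$$

The pole from the layer $x<x_0$ cancels against the counterterm $-\frac12cN\langle\zeta^2\rangle k_g$. Together they contribute

$$-\frac N{12\sigma R^3}\Big[\frac14+\log\frac{R_0}{2\pi x_0}\Big]$$

to $\mu_\parallel$. Outside the layer we set $d=2$ and $\mathrm{tr}\,\Pi=-e^{-2\varphi}/4\pi\sigma\sin^2s$, with $\varphi$ from (26). That region contributes

$$\frac N{12\sigma R^3}\Big[\frac13+\log\frac{R}{2\pi x_0}\Big].$$

The sum is $N(\lambda+\frac1{12})/12\sigma R^3$, again in agreement with (29).

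## 8. Fluctuations of the Flux Tube and the Spin Dependent Potential

We now take $D=4$ and real time. The spins couple through $-\sum_i(c_i/m_i)\,\vec S_i\cdot\vec{\mathcal B}_i$. Here $c_i$ is the magnetic matching coefficient, and $\vec{\mathcal B}_i$ is the rest frame color magnetic field times the charge.

Following Kogut and Parisi [17], we represent $\vec{\mathcal B}_i$ by a string operator. It must be an axial vector, odd under time reversal. The only such operator of weight one is

$$\vec{\mathcal B}_i=\kappa\,\vec n_i\times\dot{\vec n}_i ,\tag{33}$$

with the same $\kappa$ at both ends by charge conjugation. Allowed operators of weight two contain the acceleration. Those of weight three contribute only to the errors quoted below. By (23),

$$\vec{\mathcal B}/\kappa=\nu\times\big[\dot\zeta+(1-\zeta^2)\,\omega+(\omega\cdot\zeta)\,\zeta\big]+\zeta\times(\dot\zeta+\omega)+O(\zeta^3).\tag{34}$$

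The operators $\nu\times\dot\zeta$ and $\zeta\times\dot\zeta$ were given independent coefficients $\Lambda'$ and $\Lambda'''$ in Refs. [4, 18]. Equation (34) shows that rotational invariance requires $\Lambda'''=\Lambda'$, in the convention of eq. (36) of Ref. [4].

Averaging (34) to first order in $v$, with $\langle\zeta^i\zeta^j\rangle=-\delta^{ij}Q/R^2$, gives the magnetic spin-orbit potential

$$V_{LS}^{MAG}=-\kappa\Big(\frac{c_1\vec S_1}{m_1}+\frac{c_2\vec S_2}{m_2}\Big)\cdot\frac{\vec R\times\vec v}{R^2}\,\Big[1+\frac{\pi}{12\sigma R^2}+O(R^{-4})\Big].\tag{35}$$

The leading term is that of Ref. [3]. The correction is universal.

The spin-spin potential is the zero frequency correlator of $\vec{\mathcal B}_1$ and $\vec{\mathcal B}_2$ for static quarks. The term $\nu\times\dot\zeta$ is a time derivative and drops out.

Mode $j$ enters $\zeta$ with amplitude $\sqrt{\pi j/\sigma}/R$. The operator $\zeta\times\dot\zeta$ therefore creates two quanta $j,j'$ of different polarization, with amplitude of modulus $\pi^2\sqrt{jj'}\,|j-j'|/\sigma R^3$. Their energy is $\pi J/R$, where $J=j+j'$, and the amplitudes at the two ends differ by $(-1)^J$. Second order perturbation theory then involves the Abel sum

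$$\sum_{J\ge1}\frac{(-1)^J}J\sum_{j+j'=J}jj'(j-j')^2=\sum_{J\ge1}(-1)^J\,\frac{(J^2-1)(J^2-4)}{30}=-\frac1{15},$$

and gives

$$V_{SS}=\frac{2\pi^3}{15}\,\frac{c_1c_2\,\kappa^2}{m_1m_2\,\sigma^2R^5}\,(\vec S_1\cdot\hat R)(\vec S_2\cdot\hat R)+O(R^{-7}).\tag{36}$$

This form was found in Ref. [4] with an undetermined coefficient. Here the coefficient is fixed by (35). For equal masses, in the notation of Refs. [4, 10],

$$V^{(1,1)}_{S^2}\simeq4V^{(1,1)}_{S_{12}}\simeq\frac{2\pi^3}{45\,\sigma^2R}\,\big(V^{(1,1)}_{L_2S_1}\big)^2,\qquad R\to\infty .\tag{37}$$

The exponential damping found classically in Ref. [1] therefore cannot survive the fluctuations of the tube unless the spin-orbit tail (35) also vanishes.

## 9. Conclusion

Equations (29)–(31) give the velocity dependent heavy quark potential through order $R^{-4}$. This is the last order determined by the static potential and the length $R_0$. The boundary coupling $b_2$ changes the moment of inertia at relative order $R^{-3}$, compared with $R^{-5}$ in the static potential, which suggests another way to measure it. Equation (37) relates the spin-spin and spin-orbit potentials with no free parameter.

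These results are asymptotic expansions and rest on the effective string hypothesis. Massive modes of the tube add exponentially small terms, which may matter at the separations of up to about $0.7$ fm covered in Ref. [10]. We have made no fit to those data. Nor have we treated the $1/m$ potential, or the $1/m^2$ potential independent of spin and momentum, since neither is determined by (1). A particular model of confinement, such as the dual superconductor, enters our results only through $\sigma$, $C$, $b_2$, $R_0$ and $\kappa$.
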